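\documentclass[11pt]{article}
\usepackage{amsfonts}
\usepackage{amsmath}
\usepackage{latexsym}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{remark}[theorem]{Remark}

\title{A short proof that few random edges make a dense hypergraph non-$2$-colorable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Sudakov and Vondr\'ak showed that a $k$-uniform hypergraph with $n$ vertices and $\Omega(n^{k-\epsilon})$ edges almost surely has no $2$-coloring once $\omega(n^{\ell\epsilon/2})$ random $\ell$-tuples are added to it. We give a short, self-contained proof of this theorem, based on two facts. First, asking a color class to meet about $s^\ell$ random $\ell$-tuples is essentially at least as hard as asking it to contain $s$ random vertices. Second, one well-chosen vertex together with $\omega(n^{\epsilon/2})$ random vertices almost surely spans an edge.
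\end{abstract}

\section{Introduction}

A randomly perturbed graph or hypergraph $H+R$ is the union of a fixed instance $H$ and a collection $R$ of random edges. This model was introduced by Bohman, Frieze and Martin \cite{BFM}. The basic problem is to decide how large $R$ must be for $H+R$ to have a given property {\em almost surely}, that is, with probability $1-o(1)$ as the number of vertices $n$ grows.

Krivelevich, Sudakov and Tetali \cite{KST} studied this problem for satisfiability. They showed that a $k$-SAT formula with $n^{k-\epsilon}$ clauses is almost surely made unsatisfiable by $\omega(n^{k\epsilon})$ random clauses, and they asked for the corresponding threshold for hypergraph coloring. Recall that a hypergraph is {\em $k$-uniform} if each of its edges has $k$ vertices, and {\em $2$-colorable} if its vertices can be split into two color classes, neither of which contains an edge. The question was answered by Sudakov and Vondr\'ak, who also allowed the random edges to have a different size from those of $H$.

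\begin{theorem}[Sudakov and Vondr\'ak \cite{SV}]
\label{main}
Fix $k,\ell\geq 2$ and $\epsilon\geq 0$. If $H$ is a $k$-uniform hypergraph with $n$ vertices and $\Omega(n^{k-\epsilon})$ edges, and $R$ consists of $\omega(n^{\ell\epsilon/2})$ random $\ell$-tuples, then almost surely $H+R$ is not $2$-colorable.
\end{theorem}

A construction in \cite{SV} shows that the bound is tight whenever $\epsilon<2/\ell$. The proof of Theorem~\ref{main} given there, the only earlier one we know, is an induction on $k$ starting from bipartite graphs. It has separate reductions for large degrees of $(k-1)$-tuples and of $(k-2)$-tuples. In the remaining case it passes to a nearly regular $k$-partite subhypergraph, grows many trees out of random edges, and takes a union bound over colorings.

The proof in this note needs no induction on $k$ and no analysis of degrees. We fix one vertex $v$ and look only at its color class, which must meet every tuple of $R$. We show that about $s^\ell$ such constraints can be traded for the requirement that the class contain $s$ random vertices. We then show that, for a suitable $v$ and $s=\omega(n^{\epsilon/2})$, these vertices and $v$ almost surely span an edge of $H$. The first step accounts for the factor $\ell$ in the exponent, and the second for the factor $1/2$. The density need not be a power of $n$: if $H$ has $pn^k$ edges, for any $p=p(n)>0$, the proof shows that $\omega(p^{-\ell/2})$ random $\ell$-tuples suffice.

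The method of the first step is borrowed from the theory of random $k$-SAT. Replacing short clauses, one at a time, by batches of longer random clauses goes back to Friedgut \cite{F}, and Carenini \cite{C} used a replacement principle to bound scaling windows, including that of $2$-colorability. Our Lemma~\ref{replace} is adapted from the quantitative replacement argument of OpenAI \cite{O}, as presented by Gamarnik \cite[Lemma 3.1]{G}, which compares one $(k-1)$-clause with a batch of $k$-clauses by counting frozen variables. Zakharov \cite{Z} has a version of that argument for random hypergraph $2$-coloring. The second step counts the elements of a random sample whose deletion changes the outcome, a standard device in the analysis of randomized geometric algorithms (see, e.g., \cite{GW}). No result from these papers is assumed below.

Section 2 compares random tuples with random vertices, and Section 3 finds an edge in a random sample. Section 4 combines the two to prove Theorem~\ref{main}.

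\begin{remark}
We take $R$ to consist of $m$ independent, uniformly chosen $\ell$-element sets of vertices. The other usual models follow by monotonicity. A uniform collection of $m$ distinct tuples can be coupled so as to contain $R$. If instead each tuple is included independently, with expected total $m\to\infty$, then almost surely there are at least $m/2$ tuples, and given their number they form a uniform collection.
\end{remark}

\paragraph{Notation.}
The vertex set is $V$, with $|V|=n$. A {\em random vertex} is a uniform element of $V$, and all random choices are independent unless stated otherwise. We write $T_s$ for the set formed by $s$ random vertices. Repetitions are allowed, so $T_s$ may have fewer than $s$ elements. A set of vertices is {\em independent} if it contains no edge of $H$. Asymptotic notation refers to $n\to\infty$ with $k,\ell,\epsilon$ fixed.

\section{Random tuples and random vertices}

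A color class that has to meet a random tuple is free to choose which vertex of the tuple it contains. The following lemma removes this freedom. It holds for an arbitrary family of sets.

\begin{lemma}
\label{replace}
Let $\ell\geq 2$ and $s\geq 1$ be integers, let $\mathcal F$ be a family of subsets of $V$, and let $Q$ consist of $s^\ell+s$ independent copies of $T_\ell$. Then
$$
\Pr\big[\mbox{some $S\in\mathcal F$ meets every set in $Q$}\big]
\leq e^{\ell-1}\,\Pr\big[\mbox{some $S\in\mathcal F$ contains $T_s$}\big].
$$
\end{lemma}

\noindent{\bf Proof.}
Split $Q$ into $s$ batches of $s^{\ell-1}+1$ sets each. For $0\leq i\leq s$, replace each of the first $i$ batches by a singleton consisting of one random vertex, and let $P_i$ be the probability that some $S\in\mathcal F$ meets every set in the resulting collection. The lemma says that $P_0\leq e^{\ell-1}P_s$, so it is enough to show that $P_{i-1}\leq e^{(\ell-1)/s}P_i$ for $1\leq i\leq s$.

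The collections defining $P_{i-1}$ and $P_i$ share $i-1$ singletons and $s-i$ batches. Condition on these, and let $\mathcal G$ be the family of those $S\in\mathcal F$ that meet all the shared sets. Let $B$ be the set of vertices that lie in no member of $\mathcal G$, and put $b=|B|/n$.

The remaining singleton is met by some member of $\mathcal G$ with probability exactly $1-b$. For a member of $\mathcal G$ to meet every set of the remaining batch, none of these sets may lie inside $B$. Since $1-b^\ell\leq(1-b)(1+\ell b)\leq(1-b)e^{\ell b}$, the probability that none does is
$$
(1-b^\ell)^{s^{\ell-1}+1}
\leq (1-b)\exp\big(\ell b-s^{\ell-1}b^\ell\big)
\leq (1-b)\,e^{(\ell-1)/s}.
$$
The last step is the AM--GM inequality $\ell y\leq y^\ell+\ell-1$ with $y=sb$. Averaging over the shared sets gives $P_{i-1}\leq e^{(\ell-1)/s}P_i$. \hfill $\Box$

\section{Edges in a random sample}

Suppose that $H$ has $pn^k$ edges. We may need order $1/p$ random vertices before they span an edge, since all the edges may pass through a set of $O(pn)$ vertices. But if we are allowed to choose one vertex in advance, then order $1/\sqrt p$ random vertices are enough.

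\begin{lemma}
\label{sample}
Let $k\geq 2$, let $H$ be a $k$-uniform hypergraph on $V$ with $pn^k>0$ edges, and put $t=\lceil k\sqrt{2^k/p}\,\rceil$. Then there is a vertex $v$ such that $T_t\cup\{v\}$ contains an edge with probability at least $\frac1{2k}$.
\end{lemma}

\noindent{\bf Proof.}
Call a position in a sequence of vertices {\em essential} if the sequence contains an edge, but no longer does so when this position is deleted. There are at most $k$ essential positions, because any $k$ positions that carry an edge must include all of them. By symmetry, in a sequence of $N>t$ random vertices, two specified positions are therefore both essential with probability at most
\begin{equation}
\label{pair}
\binom k2\Big/\binom N2\leq \frac{k^2}{t^2}.
\end{equation}

Suppose that the lemma fails for every $v$. Take $T=T_t$ and $k$ further random vertices $x_1,\ldots,x_k$. Let $\mathcal E$ be the event that $\{x_1,\ldots,x_k\}$ is an edge while each of the $k$ sets $T\cup\{x_j\}$ is independent. The vertices $x_1,\ldots,x_k$ form an edge with probability $k!\,p$. Whatever their values, each $T\cup\{x_j\}$ contains an edge with probability less than $\frac1{2k}$. Hence
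$$
\Pr[\mathcal E]\geq k!\,p\Big(1-k\cdot\frac1{2k}\Big)\geq p.
$$

For $J\subseteq\{1,\ldots,k\}$, let $\sigma_J$ be the sequence consisting of the $t$ vertices that define $T$, followed by the $x_j$ with $j\in J$. If $\mathcal E$ occurs, take a minimal $J$ such that $\sigma_J$ contains an edge. Then $|J|\geq 2$ by the definition of $\mathcal E$, and the last two positions of $\sigma_J$ are essential by minimality. For each fixed $J$ with $|J|\geq 2$, the sequence $\sigma_J$ consists of $t+|J|$ random vertices, so (\ref{pair}) applies to it. There are fewer than $2^k$ such sets $J$, and the union bound gives $\Pr[\mathcal E]<2^kk^2/t^2\leq p$, a contradiction. \hfill $\Box$

\section{Proof of Theorem~\ref{main}}

Let $H$ have $pn^k$ edges and let $m$ be the number of tuples in $R$. The only assumption we use is that $m=\omega(p^{-\ell/2})$. Throughout, $n$ is sufficiently large.

If $m\geq 3^\ell n$, then $R$ alone suffices. Indeed, any partition of $V$ into two classes has a class of size at least $n/2$, and a random $\ell$-tuple lies inside this class with probability at least $3^{-\ell}$. So $R$ is $2$-colorable with probability at most $2^n(1-3^{-\ell})^m\leq(2/e)^n=o(1)$.

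Now assume that $m<3^\ell n$. Take $t=O(p^{-1/2})$ and $v$ from Lemma~\ref{sample}, and put $s=\lfloor(m/2)^{1/\ell}\rfloor$. Then $s^\ell+s\leq m$ and $s/t\to\infty$. Let $\mathcal F$ be the family of independent sets of $H$ that contain $v$. In a proper $2$-coloring of $H+R$, the color class of $v$ belongs to $\mathcal F$. It also meets every tuple of $R$, since no tuple lies inside the other class.

Let $Q$ be as in Lemma~\ref{replace}. With probability at least $(1-\ell^2/n)^{3^\ell n}\geq c$, where $c=c(\ell)>0$, every set in $Q$ has $\ell$ distinct vertices. Conditioned on this event, $Q$ is distributed as the first $s^\ell+s$ tuples of $R$. Therefore
\begin{align*}
\Pr\big[H+R\mbox{ is $2$-colorable}\big]
&\leq c^{-1}\Pr\big[\mbox{some $S\in\mathcal F$ meets every set in $Q$}\big]\\
&\leq c^{-1}e^{\ell-1}\Pr\big[T_s\cup\{v\}\mbox{ is independent}\big]\\
&\leq c^{-1}e^{\ell-1}\Big(1-\frac1{2k}\Big)^{\lfloor s/t\rfloor}=o(1).
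\end{align*}
The second inequality is Lemma~\ref{replace}. The third follows from Lemma~\ref{sample}, since $T_s$ contains $\lfloor s/t\rfloor$ independently drawn copies of $T_t$. This proves the theorem. \hfill $\Box$

\end{document}
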